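\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title{Cantor real bases and Ostrowski numeration in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostrowski's numeration writes integers greedily with the denominators of the convergents of an irrational number. The same digit sequences expand the points of the circle, and the rotation becomes the addition of $1$. We extend this to tori of any dimension.
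For every minimal translation of $\T^d$ with $d\ge2$ and every real $\beta>1$, we construct a greedy numeration system with dominant root $\beta$ that has these properties.
For almost every translation there is also a canonical choice: the denominators of the best simultaneous approximations, for any norm, form a numeration system with these properties. In both cases the associated Rauzy fractal tiles $\R^d$.
We prove the results for Cantor real bases, where they imply that the $B$-integers form a regular model set in a prescribed cut-and-project scheme.
\end{abstract}

\maketitle

\section{Introduction}

A Cantor real base is a sequence $B=(\beta_n)$ of real numbers greater than $1$ whose products $\beta_{n-1}\cdots\beta_0$ tend to infinity. These products play the role of the powers of the base in R\'enyi's numeration \cite{Renyi}, and digits are again computed greedily \cite{CD,CC}. The numbers with no fractional digits are called $B$-integers.

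Recent work on these systems concerns inverse problems. Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a \cite{CKMP} proved that a finite list of words satisfying the Parry condition is the list of expansions of $1$ of a periodic base, and \v{S}\v{t}ov\'\i\v{c}ek and Pelantov\'a \cite{SP} proved that this base is always unique. In \cite{CCMP,CKMP}, non-periodic bases are found whose $B$-integers are coded by a given standard Sturmian or regular Arnoux-Rauzy word. The closing comments of \cite{CKMP} ask what else can be reached in this way.

The Sturmian case is a form of Ostrowski's numeration \cite{Ostrowski,Berthe}, whose main property makes sense in any dimension. Let $\alpha\in\R^d$ be such that $1,\alpha_1,\ldots,\alpha_d$ are rationally independent, so that the translation by $\alpha$ on $\T^d=\R^d/\Z^d$ is minimal. A \emph{scale} is a sequence of integers $1=q_0<q_1<\cdots$. A sequence $(x_n)$ of non-negative integers is \emph{admissible} if
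\[
 x_0q_0+\cdots+x_{k-1}q_{k-1}<q_k\quad\text{for all }k.
\]
The admissible sequences with finite support are the greedy expansions of the integers. We speak of an \emph{Ostrowski scale} for $\alpha$ if there are vectors $\theta_n\in q_n\alpha+\Z^d$ with $\sum (q_{n+1}/q_n)|\theta_n|<\infty$ such that almost every $y\in\T^d$ can be written
\begin{equation}\label{eq:ostrowski}
 y\equiv\sum_{n\ge0}x_n\theta_n \pmod{\Z^d}
\end{equation}
with exactly one admissible sequence. The last digits of an integer $m$ then correspond to the location of $m\alpha$ in a tiling of the torus. Moreover, the odometer, that is, the addition of $1$ on admissible sequences \cite{GLT}, is isomorphic to the translation. For $d=1$, the denominators of the convergents of $\alpha$ form an Ostrowski scale.

The search for higher-dimensional analogues goes back to Rauzy \cite{Rauzy}, who treated the Tribonacci numbers. These are the denominators of the best approximations of a cubic vector for a suitable Euclidean norm \cite{CHM}. For a constant base equal to a Pisot unit, the $\beta$-integers serve as models of quasicrystals \cite{BFGK}, and the corresponding tiling property was studied by Akiyama \cite{Akiyama} and proved by Barge \cite{Barge}. Such bases account for countably many translations. For typical $\alpha$, multidimensional continued fraction algorithms give $S$-adic codings when $d=2$ or $d=3$ \cite{BST,FN}. That method requires a negative second Lyapunov exponent, and computations indicate that the classical algorithms lose this property in high dimension \cite{BST2}. Best approximations exist in every dimension, but $d+1$ consecutive ones may be linearly dependent \cite{Lagarias,Chevallier}, so they do not give a unimodular algorithm.

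We consider two questions. Does every minimal translation have an Ostrowski scale of exponential growth? Do the best approximations form one?

The first is answered by Theorem~\ref{thm:every}: for every $d\ge2$, every $\alpha$ as above and every real $\beta>1$, there is an Ostrowski scale for $\alpha$ with $q_{n+1}/q_n\to\beta$. No Diophantine condition on $\alpha$ and no algebraic condition on $\beta$ is needed. The second is answered by Theorem~\ref{thm:best}: in every dimension, for every norm and for almost every $\alpha$, the denominators of the best approximations form an Ostrowski scale. Here ``almost every'' cannot be replaced by ``every'' when $d\ge2$. As far as we know, both theorems are new already for $d=2$.

We work with an arbitrary lattice in $\R\times\R^d$, in which case the scale becomes a Cantor real base. After reducing uniqueness of expansions to a count of lattice points (Section~\ref{sec:prelim}), we derive its consequences for tilings, $B$-integers and odometers (Section~\ref{sec:tilings}). A non-divergence theorem then supplies scales at which this count is bounded, whatever the lattice (Section~\ref{sec:KM}). At each such scale we insert a few random terms, which merge two competing expansions with a definite probability (Section~\ref{sec:every}). For best approximations nothing can be inserted. We show instead that the diagonal flow returns to lattices whose Rauzy fractal is almost a parallelepiped of the right volume (Section~\ref{sec:best}).

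\section{Preliminaries}\label{sec:prelim}

We write a point of $\R\times\R^d$ as $v=(t(v),y(v))$, and we fix a norm $|\cdot|$ on $\R^d$. All lattices $\Lambda\subset\R\times\R^d$ have covolume $1$. The elements of the torus $\T_\Lambda=\R^{d+1}/\Lambda$ are viewed as cosets.

We call $\Lambda$ \emph{irrational} if the axis $\R\times\{0\}$ lies in no proper subspace spanned by lattice vectors. By Kronecker's theorem, this means that the positive half-axis is dense in $\T_\Lambda$, or equivalently that $y(\Lambda)$ is dense in $\R^d$. The lattice
\[
 \Lambda_\alpha=\{(q,q\alpha-p):q\in\Z,\ p\in\Z^d\}
\]
is irrational exactly when the translation by $\alpha$ is minimal.

\begin{definition}
A \emph{chain} in an irrational lattice $\Lambda$ is a sequence of vectors $v_n=(t_n,y_n)\in\Lambda$, $n\ge0$, such that $0<t_0<t_1<\cdots$, $t_n\to\infty$ and
\begin{equation}\label{eq:sum}
 \sum_{n\ge0}\beta_n|y_n|<\infty,\qquad\text{where }\beta_n=t_{n+1}/t_n .
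\end{equation}
Its \emph{base} is $B=(\beta_n)_{n\ge0}$.
\end{definition}

Terms of a base with negative index do not affect the $B$-integers, so we omit them. For $x\in\N^\N$, put $\rho_k(x)=\sum_{n<k}x_nt_n$, and let
\[
 K=\{x\in\N^\N:\rho_k(x)<t_k\text{ for all }k\},\qquad
 \psi(x)=\sum_{n\ge0}x_ny_n .
\]
On $K$ we have $x_n<\beta_n$. Hence $K$ is compact and $\psi$ is continuous on it. The set $\N_B$ of $B$-integers consists of the numbers $\sum x_nt_n/t_0$ with $x\in K$ of finite support \cite{CCMP}. The \emph{Rauzy fractal} of the chain is $R=\psi(K)$. More generally, $R_k$ denotes the image under $\psi$ of the sequences of $K$ that begin with $k$ zeros.

\begin{definition}
A \emph{pair of level $k$} is a pair $(s,x)\in\R_{\ge0}\times\N^\N$ such that $x_0=\cdots=x_{k-1}=0$ and
\begin{equation}\label{eq:pair}
 s+\rho_m(x)<t_m\quad\text{for all }m\ge k .
\end{equation}
Its \emph{position} is $(s,-\psi(x))$, and $D_k$ is the set of all such positions. An \emph{expansion} of $\zeta\in\T_\Lambda$ is a pair of level $0$ with position in $\zeta$. The \emph{states} of $\zeta$ at level $k$ are the elements of the finite set $\St_k(\zeta)=D_k\cap\zeta$. An \emph{Ostrowski chain} is a chain for which almost every $\zeta$ has exactly one expansion.
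\end{definition}

The set $D_k$ depends only on $(v_n)_{n\ge k}$. Counting states is our version of the coincidence conditions used for Pisot substitutions \cite{BK,IR}.

For $x\in K$, the number $t_m-\rho_m(x)$ is the first coordinate of the lattice vector $v_m-\sum_{n<m}x_nv_n$, whose second coordinate is bounded independently of $m$ and $x$. Only finitely many of these numbers lie in a bounded interval. Therefore
\[
 \ell(x)=\min_{m\ge0}\,(t_m-\rho_m(x))\in(0,t_0]
\]
is well defined, upper semicontinuous, and takes finitely many values. The pairs of level $0$ are those with $x\in K$ and $0\le s<\ell(x)$. For the same reason, each pair satisfies \eqref{eq:pair} with a positive margin independent of $m$, so $D_k$ is $\sigma$-compact.

If $t(w)>0$, the \emph{reduction by $w$} is the map $p\mapsto p-\lfloor t(p)/t(w)\rfloor w$.

\begin{lemma}\label{lem:states}
Consider a chain and a coset $\zeta\in\T_\Lambda$.
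\begin{enumerate}
\item The reduction by $v_k$ maps $\St_{k+1}(\zeta)$ onto $\St_k(\zeta)$.
\item The coset $\zeta$ has an expansion. This expansion is unique if and only if $\#\St_k(\zeta)=1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a pair $(s,x)$ of level $k+1$, write $s=at_k+s'$ with $a\in\N$ and $0\le s'<t_k$, and let $x'$ be $x$ with the digit $a$ placed at index $k$. Then $(s,x)\mapsto(s',x')$ is a bijection onto the pairs of level $k$, and it acts on positions as the reduction by $v_k$. This proves (1), and shows that every state comes from an expansion. The state of level $k$ coming from an expansion $(s,x)$ has first coordinate $s+\rho_k(x)$, from which the greedy algorithm recovers $s,x_0,\ldots,x_{k-1}$. This gives the criterion in (2).

It remains to prove existence. The greedy algorithm writes any $t\ge0$ as $s+\sum x_nt_n$, where $(s,x)$ is a pair of level $0$ with $x$ of finite support. Its position is $(t,0)-\sum x_nv_n$. The compact set $\{(s,-\psi(x)):x\in K,\ 0\le s\le\ell(x)\}$ thus meets every coset of the half-axis, and by density it meets every coset. Apply this to $\zeta+(\delta,0)$ for small $\delta>0$, obtaining $(s_\delta,x^\delta)$. The points $(s_\delta-\delta,-\psi(x^\delta))$ lie in a bounded subset of $\zeta$. Hence $s_\delta-\delta$ has a constant value $s$ along a sequence $\delta\to0$. Then $0\le s<\ell(x^\delta)$, and $(s,x^\delta)$ is an expansion of $\zeta$.
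\end{proof}

\begin{corollary}\label{cor:volume}
Adding or deleting finitely many initial terms of a chain does not change the set of cosets with a unique expansion. If $\liminf_k t_k\vol(R_k)\le1$, then the chain is an Ostrowski chain.
\end{corollary}

\begin{proof}
The numbers $\#\St_k(\zeta)$ are at least $1$ and non-decreasing in $k$, which gives the first assertion. Their integral over $\T_\Lambda$ is $\vol(D_k)\le t_k\vol(R_k)$, which gives the second.
\end{proof}

\section{Unique expansions give tilings and model sets}\label{sec:tilings}

A \emph{cylinder of length $k$} is a non-empty subset of $K$ obtained by fixing $x_0,\ldots,x_{k-1}$. The set $K$ is the cylinder of length $0$. The next result says that the $B$-integers of an Ostrowski chain form the non-negative part of a regular model set with window $R$.

\begin{proposition}\label{pro:model}
For an Ostrowski chain, the image $\psi(C)$ of every cylinder is the closure of its interior, and its boundary has measure zero. Moreover,
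\[
 \{t(v):v\in\Lambda,\ t(v)\ge0,\ y(v)\in\Int R\}\ \subset\ t_0\N_B\ \subset\ \{t(v):v\in\Lambda,\ t(v)\ge0,\ y(v)\in R\}.
\]
\end{proposition}

\begin{proof}
Let $x\in K$ have finite support, and put $b=t_0+\sum x_nt_n$. Let $A_m$ be the compact set of those $x'\in K$ that begin with $m$ zeros and satisfy $t_j-\rho_j(x')\ge b$ for all $j\ge m$. If $m$ lies beyond the support of $x$ and $x'\in A_m$, then $x+x'\in K$ and $\ell(x+x')=\ell(x)$.

We claim that $\psi(A_m)$ has interior points for all large $m$. A coset with an expansion of finite support meets the half-axis. A coset with an expansion of infinite support has a state in $[0,t_m]\times(-\psi(A_m))$ for all large $m$. If the claim failed, $\T_\Lambda$ would be a countable union of nowhere dense compact sets, contrary to Baire's theorem.

The sets $\psi(A_m)$ shrink to $\{0\}$, and the sequences with finite support are dense in $C$. So $\psi(C)$ is the closure of its interior.

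Next, put $\widehat C=\{(s,-\psi(x)):x\in C,\ 0\le s\le\ell(x)\}$. As $C$ runs through the cylinders of length $k$ and $v$ through $\Lambda$, the compact sets $\widehat C+v$ form a locally finite cover of $\R^{d+1}$. Their overlaps are null, because expansions are almost everywhere unique and $\ell$ takes finitely many values. A boundary point of one of these sets belongs to another one, so $\partial\widehat C$ is null. It contains $(0,\min\ell)\times(-\partial\psi(C))$, and hence $\partial\psi(C)$ is null.

The second inclusion is clear. For the first, let $v\in\Lambda$ satisfy $t(v)\ge0$ and $y(v)\in\Int R$. Write $t(v)=s+\sum x_nt_n$ greedily, and put $u=v-\sum x_nv_n$. For large $m$ and small $\delta>0$, the sets
\[
 E=(s,s+\delta)\times\bigl(-\psi(x)-\psi(A_m)\bigr),\qquad
 E-u=(0,\delta)\times\bigl(-y(v)-\psi(A_m)\bigr)
\]
have positive measure and are contained in $D_0$. Almost every coset meets $D_0$ only once, so $u=0$.
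\end{proof}

Suppose now that $\Lambda=\Lambda_\alpha$ and $t_0=1$, and write $(t_n,y_n)=(q_n,\theta_n)$. The \emph{odometer} $\tau\colon K\to K$ is defined as follows \cite{GLT}. If $\rho_k(x)<q_k-1$ for all large $k$, then $\tau x$ is determined by $\rho_k(\tau x)=\rho_k(x)+1$ for all large $k$. Otherwise $\tau x$ is the zero sequence.

\begin{proposition}\label{pro:odometer}
Let $(q_n,\theta_n)_{n\ge0}$ be an Ostrowski chain in $\Lambda_\alpha$ with $q_0=1$.
\begin{enumerate}
\item Every $y\in\T^d$ has an expansion \eqref{eq:ostrowski}, and almost every $y$ has only one. Thus $(q_n)$ is an Ostrowski scale for $\alpha$.
\item For each $k\ge0$, the sets $\psi(C)+p$, with $C$ a cylinder of length $k$ and $p\in\Z^d$, tile $\R^d$. In particular, $R$ tiles $\R^d$ by $\Z^d$.
\item The odometer has a unique invariant probability measure. For this measure, $\psi\bmod\Z^d$ is an isomorphism onto the translation by $\alpha$.
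\end{enumerate}
\end{proposition}

\begin{proof}
Here $\ell\equiv1$. For $0\le s<1$, the expansions of the coset of $(s,-y)$ are the pairs $(s,x)$ with $\psi(x)\equiv y$. This gives (1), and (2) follows with Proposition~\ref{pro:model}.

In $\T^d$ we have $\psi(x)=\lim_k\rho_k(x)\alpha$ and $q_k\alpha\to0$. So $\psi(\tau x)\equiv\psi(x)+\alpha$ in both cases of the definition of $\tau$. Let $Y\subset\T^d$ be the set of points whose whole orbit consists of points with one expansion. It is an invariant $G_\delta$ set of full measure, on which the inverse of $\psi\bmod\Z^d$ is continuous and equivariant. This inverse carries Haar measure to a $\tau$-invariant measure. Any $\tau$-invariant probability measure projects to Haar measure, so it is carried by the preimage of $Y$ and coincides with this one.
\end{proof}

\section{Consequences of a theorem of Kleinbock and Margulis}\label{sec:KM}

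In this section and the next, $d\ge2$ and $\Lambda$ is an arbitrary irrational lattice. The letter $W$ denotes a symmetric convex body in $\R^d$, and $|\cdot|_W$ is the norm with unit ball $W$. We say that $(N,W)$ \emph{covers} if $[0,N]\times W$ projects onto $\T_\Lambda$. Equivalently, every translate of this set meets $\Lambda$.

We need covering pairs for which lattice points are also well separated. To find them we let $W$ be a thin slab in a random direction. We use the following special case of quantitative non-divergence. Here $\|\cdot\|$ is the maximum norm on $\R^{d+1}$ and its exterior powers, and $\mathcal B$ is the Euclidean unit ball of $\R^{d-1}$.

\begin{theorem}[{\cite[Theorem 5.2]{KM}}]\label{thm:KM}
There is $\eta_0=\eta_0(d)>0$ with the following property. Let $H_\lambda\in\mathrm{SL}_{d+1}(\R)$ be a matrix all of whose minors are affine functions of $\lambda\in\R^{d-1}$. Suppose that $\sup_{\lambda\in\mathcal B}\|H_\lambda w\|\ge1$ for every non-zero exterior product $w$ of vectors of $\Lambda$. Then the set of $\lambda\in\mathcal B$ for which $H_\lambda\Lambda$ has a non-zero vector of norm less than $\eta_0$ has less than half the measure of $\mathcal B$.
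\end{theorem}

\begin{proposition}\label{pro:good}
For every $Q\ge1$ there are $c>0$ and covering pairs $(N,W)$, with $N$ arbitrarily large and at the same time $W$ of arbitrarily small diameter, such that
\begin{equation}\label{eq:separated}
 |t(v)|\ge cN\quad\text{for all non-zero }v\in\Lambda\text{ with }y(v)\in QW .
\end{equation}
\end{proposition}

\begin{proof}
By Minkowski's second theorem, there is $\kappa=\kappa(d)\ge1$ such that $[0,\kappa]^{d+1}$ meets every coset of any lattice without non-zero vectors of norm less than $\eta_0$. Fix $M\ge1$ with $\eta_0M>Q\kappa$, and put $G=\operatorname{diag}(M^d,M^{-1},\ldots,M^{-1})$. For $0<\eps<1$, $T>1$ and $\lambda=(\lambda_2,\ldots,\lambda_d)$, define $H_\lambda(t,y)=(t/T,A_\lambda y)$, where
\[
 A_\lambda(\xi_1,\ldots,\xi_d)=\bigl(T\eps^{d-1}(\xi_1+\lambda_2\xi_2+\cdots+\lambda_d\xi_d),\ \xi_2/\eps,\ldots,\xi_d/\eps\bigr).
\]
The determinant of $H_\lambda$ is $1$. Its minors are affine because only one row depends on $\lambda$. We claim that, for fixed $\eps$, there are arbitrarily large $T$ such that
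\begin{equation}\label{eq:claim}
 \sup_{\lambda\in\mathcal B}\|H_\lambda w\|\ge M^d
\end{equation}
for every non-zero product $w$ of $j$ lattice vectors, $1\le j\le d$.

Write $w=w'+e_0\wedge w''$, where $e_0=(1,0)$, $w'\in\bigwedge^j\R^d$ and $w''\in\bigwedge^{j-1}\R^d$. Since $\Lambda$ is irrational, $w'\ne0$. Since these products form a discrete set, $\|w'\|$ is bounded away from $0$ whenever $\|w''\|$ is bounded.

Let $\omega\in\bigwedge^i\R^d$ with $i\ge1$. Up to sign, each coordinate of $T\eps^{d-i}\omega$ is a coefficient of one of the affine functions that form the coordinates of $A_\lambda\omega$. Hence $\sup_{\mathcal B}\|A_\lambda\omega\|\ge T\eps^d\|\omega\|$. For $j\ge2$, the left side of \eqref{eq:claim} is therefore at least $\eps^d\max(T\|w'\|,\|w''\|)$. So \eqref{eq:claim} holds for all such $w$ once $T$ is large.

For $j=1$, put $P=M^d\eps^{-d}$. It suffices to find $T$ outside all the sets
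\[
 J_v=\{T>0:\ |t(v)|<PT,\ \|y(v)\|<P/T\},\qquad v\in\Lambda\text{ primitive}.
\]
Each $J_v$ is an open interval, bounded because $y(v)\ne0$. If $T\in J_u\cap J_v$, then $w=u\wedge v$ satisfies $\|w''\|\le2P^2$ and $\|w'\|\le2P^2/T^2$. As $d\ge2$, this forces $w=0$ when $T$ is large, so $u=\pm v$. Disjoint bounded open intervals cannot cover a half-line, and the claim follows.

By \eqref{eq:claim}, Theorem~\ref{thm:KM} applies to both $H_\lambda$ and $GH_\lambda$. Choose $\lambda\in\mathcal B$ outside the two exceptional sets, and put $N=\kappa T$ and $W=\{y:\|A_\lambda y\|\le\kappa\}$. The conclusion for $H_\lambda$ shows that $(N,W)$ covers. The conclusion for $GH_\lambda$ gives \eqref{eq:separated} with $c=\eta_0M^{-d}/\kappa$. Finally, $W$ has diameter $O(\eps)$ when $T\ge\eps^{-d}$.
\end{proof}

Covering pairs with small $W$ also allow us to fix lattice vectors $v(T)$, for real $T>0$, such that
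\begin{equation}\label{eq:approx}
 t(v(T))/T\to1\quad\text{and}\quad y(v(T))\to0\qquad\text{as }T\to\infty .
\end{equation}

The next lemma takes the place of a Diophantine condition. Sequences along which the distances from $q_n\alpha$ to $\Z^d$ are summable were built for another purpose in \cite{BS}. We need prescribed growth and a uniform bound.

\begin{lemma}\label{lem:summable}
Let $\beta>1$ and $\delta>0$. There is $S=S(\beta,\delta,d)$ such that, whenever $(N,W)$ covers, there are vectors $u_j\in\Lambda$, $j\ge0$, with
\[
 T_j\le t(u_j)\le(1+\delta)T_j,\quad\text{where }T_j=\beta^jN/\delta,\qquad\text{and}\qquad\sum_{j\ge0}|y(u_j)|_W\le S .
\]
\end{lemma}

\begin{proof}
Choose $u_j$ in the stated range with $\eps_j=|y(u_j)|_W$ minimal. The range has length at least $N$, so $\eps_j\le1$. Fix $\eps\in(0,1)$, and let $E_j$ be the image in $\T_\Lambda$ of $[0,\delta T_j/2]\times\frac\eps2W$. These sets increase with $j$. As $W$ is covered by at most $(5/\eps)^d$ translates of $\frac\eps2W$, the measure of $E_0$ is at least $\frac12(\eps/5)^d$.

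Fix an integer $h\ge1$ with $\beta^h\delta/2\ge1+\delta$. If $\eps_j>\eps$, then $E_j$ is disjoint from its translate by $((1+\delta/2)T_j,0)$, and both sets lie in $E_{j+h}$. The measure thus at least doubles from $E_j$ to $E_{j+h}$. This can happen at most $1+d\log_2(5/\eps)$ times in each residue class modulo $h$. Therefore
\[
 \sum_j\eps_j=\int_0^1\#\{j:\eps_j>\eps\}\,d\eps\le h(1+4d).\qedhere
\]
\end{proof}

\section{Existence of an Ostrowski chain with a given dominant root}\label{sec:every}

Fix $\beta>1$ and put $I_*=(\sqrt\beta,\beta^2)$. The letter $I$ denotes an open interval with $\beta\in I\subset I_*$.

Two points that differ by a vector $w$ have the same reduction by $w$. To merge two states, we will therefore arrange that their difference is a term of the chain. We first show that small changes of the bases can bring a difference to the right size.

An \emph{$I$-ladder} is a sequence $\mathbf a=(a_1,\ldots,a_r)$ with $r\ge1$ and $a_{i-1}/a_i\in I$ for all $i$, where $a_0=1$. Reducing $s\in[0,1]$ successively modulo $a_1,\ldots,a_r$ produces a vector of digits $e_{\mathbf a}(s)\in\N^r$ and a remainder $s-e_{\mathbf a}(s)\cdot\mathbf a$. The \emph{normalized remainder} is the remainder divided by $a_r$.

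\begin{lemma}\label{lem:steer}
For every $c>0$ there are $\gamma>0$ and a finite set $\mathcal F$ of pairs $(\mathbf a,e)$, with $\mathbf a$ an $I$-ladder and $e$ an integer vector of the same length $r$, such that the following holds. Every $\mathbf a'$ within distance $\gamma$ of such an $\mathbf a$ is an $I$-ladder. If $s,s'\in[0,1]$ and $s'-s\ge c$, then for some $(\mathbf a,e)\in\mathcal F$ and all $\mathbf a'$ within distance $\gamma$ of $\mathbf a$,
\[
 e_{\mathbf a'}(s')-e_{\mathbf a'}(s)=e
 \qquad\text{and}\qquad
 \frac{a'_r}{|s'-s-e\cdot\mathbf a'|}\in I .
\]
\end{lemma}

\begin{proof}
The digits are constant near $(s,\mathbf a)$ in $[0,1]\times\R^r$ if $s=0$ or if the remainder is positive. By compactness, it suffices to find for given $s<s'$ a ladder for which the normalized remainders differ by $1/\beta$ and are positive, apart from that of $s$ when $s=0$.

Suppose that one or two numbers have positive remainders and linearly independent digit vectors for a ladder $\mathbf a$. We claim that their normalized remainders can then be given any values in $(0,1)$, by a suitable ladder. Let $\mathbf a'$ vary near $\mathbf a$. The digits do not change, so the remainders are affine functions of $\mathbf a'$ with independent linear parts. Their values include a product of open subintervals of $(0,a_r)$. Append to $\mathbf a'$ the fixed terms $a_r/\beta,\ldots,a_r/\beta^n$. The new normalized remainders are obtained by dividing the old remainders by $a_r$ and applying $n$ times the map $\xi\mapsto\beta\xi\bmod1$. Under this map an interval grows until it is cut by a discontinuity. Its image then contains some $[0,\eps)$, which in turn grows to $[0,1)$. Taking $n$ large proves the claim.

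A positive number has a positive remainder if it is not an integer combination of the terms of the ladder, and this can be arranged by a small perturbation. So the claim applies to $s'$ alone, starting from a ladder with $a_r<s'$. If $s=0$, we give $s'$ the normalized remainder $1/\beta$ and are done.

Let $s>0$. Give $s'$ a normalized remainder slightly greater than $1/\beta$, and append one term with ratio $\beta$. Then $s'$ has a digit equal to $1$ and a positive remainder. Perturb this ladder slightly and extend it to an infinite one, keeping $s$ and $s'$ outside the group generated by its terms. The infinite digit sequences $x,x'$ satisfy $s=\sum x_ia_i$ and $s'=\sum x'_ia_i$. If they were proportional, we would have $x=(s/s')x'$. This is impossible, since $x'$ has a digit $1$ and $0<s/s'<1$. The claim therefore applies to $s$ and $s'$ together, for some finite part of the ladder.
\end{proof}

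An \emph{$I$-path} is a finite or infinite sequence of lattice vectors $(u_j)$ with $t(u_j)>0$ and $t(u_{j+1})/t(u_j)\in I$. Its \emph{weight} is $\sum|y(u_j)|$. An infinite $I_*$-path of finite weight is a chain. The next proposition describes one stage of the construction.

\begin{proposition}\label{pro:stage}
For every $I$ there is an integer $L$ with the following property. Given an infinite $I_*$-path $(u_j)$ and $\eps>0$, there exist
\begin{itemize}
\item an infinite $I$-path $(u'_j)$ of weight less than $\eps$, and a number $\eps'>0$;
\item a non-empty family of at most $L$ \emph{connectors}, each of which is an $I$-path of the form $u_J,w_1,\ldots,w_n,u'_0$ in which $w_1,\ldots,w_n$ has weight less than $\eps$,
\end{itemize}
such that the following holds for every infinite $I_*$-path made of an initial segment $u'_0,\ldots,u'_{J'}$ followed by a path of weight at most $\eps'$. For this chain, every coset has at most $L$ states at level $0$. Any two of them are sent to the same point by the successive reductions by $w_n,\ldots,w_1$, for at least one connector.
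\end{proposition}

\begin{proof}
Choose $\delta>0$ with $[\beta/(1+\delta),\beta(1+\delta)]\subset I$, and let $S$ be given by Lemma~\ref{lem:summable}. Let $c$ be given by Proposition~\ref{pro:good} for $Q=4\beta^2(S+1)$. Put $c'=c\delta/(1+\delta)$, and let $\gamma$ and $\mathcal F$ be given by Lemma~\ref{lem:steer} for $c'$. Take $L\ge(1+1/c')(1+\#\mathcal F)$. None of these choices depends on $(u_j)$ or $\eps$.

Take a pair $(N,W)$ from Proposition~\ref{pro:good}, with $N$ large and $W$ small. Let $(u'_j)$ be the $I$-path of Lemma~\ref{lem:summable} and put $T=t(u'_0)$, so that $cN\ge c'T$. Choose $\eps'$ such that $W$ contains the ball of radius $\eps'$.

The Rauzy fractal of a chain as in the statement lies in $\beta^2(S+1)W=\frac Q4W$. So if $p\ne p'$ are states of one coset and $t(p)\le t(p')$, then $p'-p$ belongs to
\[
 \Delta=\{w\in\Lambda\setminus\{0\}:\ 0\le t(w)<T,\ y(w)\in\tfrac Q2W\}.
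\]
By \eqref{eq:separated}, distinct elements of $\Delta\cup\{0\}$ have first coordinates at least $c'T$ apart. Hence $\#\Delta\le1/c'$, a coset has at most $1+1/c'$ states, and $t(p')-t(p)\ge c'T$.

For $(\mathbf a,e)\in\mathcal F$ and $w\in\Delta$, put
\[
 b_i=v(a_iT)\quad(1\le i\le r),\qquad b_{r+1}=\pm\Bigl(w-\sum_{i=1}^re_ib_i\Bigr),
\]
with the sign for which $t(b_{r+1})\ge0$. For large $N$, the sequence $(t(b_i)/T)_{i\le r}$ is within distance $\gamma$ of $\mathbf a$, by \eqref{eq:approx}. Keep those sequences $b_{r+1},\ldots,b_1,u'_0$ that are $I$-paths. To make the family non-empty, also keep the sequence consisting of $u'_0$ alone.

Given states $p,p'$ as above, take $w=p'-p$ and the element of $\mathcal F$ provided by Lemma~\ref{lem:steer} for $s=t(p)/T$ and $s'=t(p')/T$. The corresponding sequence has been kept. After the reductions by $b_1,\ldots,b_r$, the two points differ by $\pm b_{r+1}$. The reduction by $b_{r+1}$ then merges them.

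We now extend each kept sequence to a connector. Fix $h$ with $\beta^{1+2/h}\in I$, and let $b$ be the first term of the sequence. Since $t(b)\to\infty$ with $N$, there is $J$ such that $\beta^h\le t(b)/t(u_J)\le\beta^{h+2}$. Join $t(u_J)$ to $t(b)$ by a geometric progression with $h$ steps, and replace each intermediate term $T'$ by $v(T')$. For large $N$ the result is an $I$-path.

The numbers of inserted vectors and the integers $e_i$ are bounded independently of $(N,W)$. All the weights in the statement therefore tend to $0$ as $N\to\infty$ and $W$ shrinks.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:every}
Let $d\ge2$ and $\beta>1$. Every irrational lattice in $\R\times\R^d$ contains an Ostrowski chain whose base satisfies $\beta_n\to\beta$. In particular, every minimal translation of $\T^d$ has an Ostrowski scale with $q_{n+1}/q_n\to\beta$, for which the conclusions of Proposition~\ref{pro:odometer} hold.
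\end{theorem}

\begin{proof}
Choose intervals $I^{(1)},I^{(2)},\ldots$ shrinking to $\beta$, and let $L_h$ be the integer attached to $I^{(h)}$ by Proposition~\ref{pro:stage}. Let $I_1,I_2,\ldots$ be the sequence obtained by repeating each $I^{(h)}$ exactly $hL_h^2$ times.

Start with an infinite $I_*$-path $(u^0_j)$ and with $\eps_1=1$. For $i\ge1$, apply Proposition~\ref{pro:stage} to $I_i$, $(u^{i-1}_j)$ and $\eps_i$. This gives a path $(u^i_j)$, a number $\eps'_i$ and a family $\mathcal C_i$ of connectors. Put $\eps_{i+1}=\frac14\min(\eps_i,\eps'_i)$.

Choose one connector from each $\mathcal C_i$, uniformly and independently. Follow $(u^0_j)$ up to the first term of the first connector, follow this connector to $u^1_0$, then follow $(u^1_j)$ up to the second connector, and so on. The result is an $I_*$-path of finite weight whose ratios tend to $\beta$. For $i\ge1$, the terms after the segment taken from $(u^i_j)$ have weight at most $\sum_{l>i}2\eps_l\le\eps'_i$. So the conclusion of Proposition~\ref{pro:stage} applies to the tail that starts at $u^i_0$.

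Fix a coset $\zeta$, and let $n_i$ be its number of states at the level of $u^i_0$. This is a Borel function of $\zeta$ and the connectors jointly. Indeed, the series $\psi$ converges uniformly over all choices of connectors, so the set of triples formed by a choice, a level and a position of that level is $\sigma$-compact.

By Lemma~\ref{lem:states}, $n_{i-1}\le n_i$. The number $n_i$ and the states that it counts depend only on the connectors of index greater than $i$. Suppose that $I_i$ belongs to the run of copies of $I^{(h)}$. Then $n_i\le L_h$. If $n_i\ge2$, at least one of the at most $L_h$ elements of $\mathcal C_i$ makes $n_{i-1}<n_i$. Hence
\[
 \mathbb E(n_i)-\mathbb E(n_{i-1})\ge\mathbb P(n_i\ge2)/L_h .
\]
Fix $m$, and sum this over a run that comes after $m$. Since $\mathbb P(n_i\ge2)$ is non-decreasing in $i$, we get $L_h\ge hL_h\,\mathbb P(n_m\ge2)$. Letting $h\to\infty$ gives $\mathbb P(n_m\ge2)=0$.

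Thus each fixed coset has a unique expansion almost surely. By Fubini's theorem, almost every choice of connectors gives an Ostrowski chain. For $\Lambda_\alpha$, we put $(1,\alpha)$ in front if $t_0>1$, as Corollary~\ref{cor:volume} allows.
\end{proof}

\begin{remark}
Deleting initial terms brings all the $\beta_n$ as close to $\beta$ as we wish. By Proposition~\ref{pro:model}, any R\'enyi base can therefore be perturbed arbitrarily little so that the $B$-integers form a regular model set for a prescribed irrational lattice, up to scaling.

The proof also allows us to prescribe countably many cosets with a unique expansion. For $\Lambda_\alpha$ we may include those corresponding to the points $m\alpha$. Then the last $k$ digits of $m\in\N$ are those of a cylinder $C$ if and only if $m\alpha\in\psi(C)+\Z^d$, with no exception.
\end{remark}

\section{Best approximations form an Ostrowski chain}\label{sec:best}

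Now let $d\ge1$. The \emph{best approximation denominators} of $\alpha$ for the norm $|\cdot|$ are defined as follows: $q_0=1$, and $q_{n+1}$ is the least $q>q_n$ for which $q\alpha$ is closer to $\Z^d$ than $q_n\alpha$ is. We let $\theta_n$ be a shortest element of $q_n\alpha+\Z^d$.

More generally, vectors $v_n=(t_n,y_n)\in\Lambda$ form a \emph{sequence of minimal vectors} if $0<t_0<t_1<\cdots$, if $|y_0|>|y_1|>\cdots$, and if for all large $n$,
\begin{equation}\label{eq:empty}
 \text{no non-zero $v\in\Lambda$ satisfies $|t(v)|<t_{n+1}$ and $|y(v)|<|y_n|$.}
\end{equation}
The vectors $(q_n,\theta_n)$ form such a sequence in $\Lambda_\alpha$. Following \cite{CheungChevallier}, we study minimal vectors with the flow
\[
 g_s(t,y)=(e^{-ds}t,e^sy).
\]
It preserves sequences of minimal vectors, their ratios $\beta_n$, and the quantities $t_k\vol(R_k)$.

Let $\mu$ be the invariant probability measure on the space of lattices. A lattice $\Lambda$ is \emph{generic} if $(g_s\Lambda)_{s\ge0}$ is equidistributed for $\mu$. The flow is ergodic, so almost every lattice is generic. It is a standard consequence that $\Lambda_\alpha$ is generic for almost every $\alpha$. Indeed, the unimodular maps $(t,y)\mapsto(\kappa t+\lambda\cdot y,Ay)$ preserve genericity, and together with $\alpha$ they give local coordinates on the space of lattices. A generic lattice is irrational, since otherwise its orbit would leave every compact set.

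Let $H(\Lambda)=\max(0,-\log m(\Lambda))$, where $m(\Lambda)$ is the minimum of $\max(|t(v)|,|y(v)|)$ over the non-zero $v\in\Lambda$. The function $H$ is continuous, and $s\mapsto H(g_s\Lambda)$ is $d$-Lipschitz. For $C\ge0$ and $0<\eta<1/(d+1)$, we call $\Lambda$ \emph{$(C,\eta)$-tempered} if $H(g_s\Lambda)\le C+\eta s$ for all $s\ge0$.

\begin{lemma}\label{lem:return}
Let $\Lambda$ be generic. Then $H(g_s\Lambda)=o(s)$. Moreover, let $O$ be an open set in which the $(C,\eta)$-tempered lattices have positive measure. Then there are arbitrarily large $s$ for which $g_s\Lambda$ lies in $O$ and is $(C+1,\eta)$-tempered.
\end{lemma}

\begin{proof}
For $U>0$, let $E_U=\{s\ge0:H(g_s\Lambda)\ge\eta U/2\}$. By equidistribution, its upper density $\delta_U$ tends to $0$ as $U\to\infty$. Call $s$ \emph{bad} if $H(g_{s+u}\Lambda)>\eta u$ for some $u>U$. By the Lipschitz property, $E_U$ then fills a proportion at least $\eta/(2d)$ of $[s,s+u]$. For $s=0$ and large $U$, this cannot happen for arbitrarily large $u$. As this holds for every $\eta$, the first assertion follows.

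Consequently, if $S$ is large and $s\le S$ is bad, then $u\le S$. By the one-sided Hardy-Littlewood inequality, the bad $s\le S$ have measure at most $2d/\eta$ times that of $E_U\cap[0,2S]$. So the bad times have upper density at most $4d\delta_U/\eta$.

The lattices $\Lambda'\in O$ with $H(g_u\Lambda')<C+1+\eta u$ for $0\le u\le U$ form an open set, whose measure is bounded below independently of $U$. For large $U$, the orbit of $\Lambda$ therefore visits this set at arbitrarily large times that are not bad.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $(v_n)$ be a sequence of minimal vectors in a $(C,\eta)$-tempered lattice. Suppose that \eqref{eq:empty} holds for all $n\ge k$ and that $|y_k|\le1\le t_k$. Then
\[
 \sum_{n\ge k}\beta_n|y_n|\le C'|y_k|^{1-(d+1)\eta},
\]
where $C'$ depends only on $C$, $\eta$ and the norm.
\end{lemma}

\begin{proof}
Let $n\ge k$. Minkowski's theorem and \eqref{eq:empty} give $t_{n+1}|y_n|^d\le c_0$, where $c_0$ depends on the norm. Temperedness at the time $s$ with $e^{(d+1)s}=t_n/|y_n|$ gives $t_n^{1+\eta}|y_n|^{d-\eta}\ge e^{-(d+1)C}$. Hence $1/t_n\le e^{(d+1)C}|y_n|^{d-(d+1)\eta}$, and
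\[
 \beta_n|y_n|\le c_0e^{(d+1)C}|y_n|^{1-(d+1)\eta}.
\]
It remains to recall the usual packing argument for geometric decay (see \cite{Chevallier}). For $k\le i<j$, applying \eqref{eq:empty} to $v_j-v_i$ gives $|y_j-y_i|\ge|y_{j-1}|$. A ball of radius $|y_n|$ contains at most $5^d$ points at mutual distances greater than $|y_n|/2$. So $|y_{n+5^d}|\le|y_n|/2$.
\end{proof}

We next construct lattices in which $d+1$ consecutive minimal vectors form a basis and have large ratios, while the later ones remain under control.

\begin{lemma}\label{lem:pattern}
Fix $\eta$. There are a constant $C$ and a compact ball $\Omega\subset(\R^d)^{d+1}$, on which $z_0,\ldots,z_{d-1}$ are linearly independent and $1>|z_0|>\cdots>|z_d|$, such that the following holds for all large $a$. Let $O_a$ be the open set of lattices with a basis $u_i=(\sigma_i,z_i)$, $0\le i\le d$, such that
\[
 (z_0,\ldots,z_d)\in\Int\Omega,\qquad\sigma_0>0,\qquad a<\sigma_{i+1}/\sigma_i<2a\quad(i<d).
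\]
\begin{enumerate}
\item For such a basis, $\sigma_d\ge1$ and $\sigma_d\,|\det(z_0,\ldots,z_{d-1})|=1+O(1/a)$.
\item For $j<d$, the only lattice vectors $u$ with $0\le t(u)\le\sigma_{j+1}$ and $|y(u)|\le|z_j|$ are $0$, $u_j$ and $u_{j+1}$.
\item The $(C,\eta)$-tempered lattices have positive measure in $O_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $z_0,\ldots,z_d$ with the following property for each $j<d$.
\begin{itemize}
\item[$(P_j)$] If $|m_0z_0+\cdots+m_{j+1}z_{j+1}|\le|z_j|$ with integers $m_i$ and $m_{j+1}\in\{0,1\}$, then $m_0=\cdots=m_{j-1}=0$, $|m_j|\le1$ and $(m_j,m_{j+1})\ne(-1,1)$.
\end{itemize}
Start with $z_0\ne0$ of norm less than $1$, so short that any $d$ vectors of at most that norm have determinant less than $1/2$ in absolute value. Suppose that $z_0,\ldots,z_j$ are independent, and that $\pm z_j$ are the only shortest non-zero vectors of the group they generate. Let $f$ be a linear form of norm $1$ with $f(z_j)=|z_j|$. Choose $z$ with $f(z)<0$, outside the span of $z_0,\ldots,z_j$ if $j<d-1$, and put $z_{j+1}=\delta z$. Then $|z_j-z_{j+1}|\ge f(z_j-z_{j+1})>|z_j|$. So $(P_j)$ holds for small $\delta>0$, and so does the induction hypothesis for $j+1$ if $j<d-1$.

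Near the resulting point, each $(P_j)$ amounts to finitely many strict inequalities. We take for $\Omega$ a small ball around this point on which all the above properties persist.

Expanding the determinant of the basis along the first coordinate gives (1). Consequently these bases lie in a compact subset of $\mathrm{GL}_{d+1}(\R)$ that does not depend on $a$. A vector $u=\sum m_iu_i$ as in (2) thus has coefficients bounded independently of $a$. If $m_i$ is the last non-zero one, then $t(u)=\sigma_i(m_i+O(1/a))$. For large $a$, this forces $m_i=0$ for $i>j+1$ and $m_{j+1}\in\{0,1\}$. By $(P_j)$, $u$ is one of $0$, $\pm u_j$, $u_{j+1}$ and $u_j+u_{j+1}$. The bounds on $t(u)$ give (2).

Two of our bases with the same $z=(z_0,\ldots,z_d)$, possibly for different values of $a$, are related by a map $(t,y)\mapsto(\pm t+\lambda\cdot y,y)$ with $\lambda$ bounded. Conjugation by $g_s$ multiplies $\lambda$ by $e^{-(d+1)s}$. So the values of $H$ along the two forward orbits differ by at most a fixed constant. In the local coordinates $z$ and $(\sigma_{i+1}/\sigma_i)_{i<d}$, the measure $\mu$ is equivalent to Lebesgue measure. By Lemma~\ref{lem:return}, almost every lattice is tempered with some constant. Fubini's theorem therefore yields one constant $C$ and a set of $z$ of positive measure such that all the corresponding lattices, in all the sets $O_a$, are $(C,\eta)$-tempered. This proves (3).
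\end{proof}

Our second main result is the following.

\begin{theorem}\label{thm:best}
Let $d\ge1$ and fix any norm on $\R^d$. Every sequence of minimal vectors of a generic lattice is an Ostrowski chain. In particular, for almost every $\alpha\in\R^d$, the best approximation denominators form an Ostrowski scale for $\alpha$, for which the conclusions of Proposition~\ref{pro:odometer} hold.
\end{theorem}

\begin{proof}
Put $\eta=1/(2d+2)$. We have $t_n\to\infty$ by discreteness, and then $y_n\to0$ by Minkowski's theorem. Lemmas~\ref{lem:return} and~\ref{lem:tail} give \eqref{eq:sum}, so $(v_n)$ is a chain.

Fix a large $a$. By Lemmas~\ref{lem:return} and~\ref{lem:pattern}, there are arbitrarily large $s$ for which $g_s\Lambda$ lies in $O_a$ and is $(C+1,\eta)$-tempered. For such an $s$, replace $\Lambda$ and $(v_n)$ by their images under $g_s$. Let $u_0,\ldots,u_d$ be the basis from the definition of $O_a$, and define $k$ by $t_k\le\sigma_0<t_{k+1}$. As $\sigma_0\ge(2a)^{-d}$, the index $k$ tends to infinity with $s$. We may thus assume \eqref{eq:empty} for all $n\ge k$.

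We claim that $v_{k+j}=u_j$ for $0\le j\le d$. By \eqref{eq:empty}, $|y_k|\le|z_0|$, so $v_k=u_0$ by Lemma~\ref{lem:pattern}(2). Suppose that $v_{k+j}=u_j$ with $j<d$. Since $|z_{j+1}|<|z_j|$, \eqref{eq:empty} gives $t_{k+j+1}\le\sigma_{j+1}$. Lemma~\ref{lem:pattern}(2) then gives $v_{k+j+1}=u_{j+1}$.

By Lemma~\ref{lem:tail}, $\sum_{n\ge k+d}\beta_n|y_n|\le C'$ with $C'$ independent of $a$. Hence $R_k$ lies in the $C'$-neighbourhood of the parallelepiped
\[
 [0,\beta_k]z_0+\cdots+[0,\beta_{k+d-1}]z_{d-1}.
\]
The ratios $\beta_k,\ldots,\beta_{k+d-1}$ exceed $a$, and their product is $\sigma_d/\sigma_0$. Therefore
\[
 t_k\vol(R_k)\le\sigma_0\,|\det(z_0,\ldots,z_{d-1})|\prod_{j<d}\bigl(\beta_{k+j}+O(1)\bigr)=1+O(1/a),
\]
with constants independent of $a$ and $s$. The left side is unchanged by $g_s$. As $a$ is arbitrary, Corollary~\ref{cor:volume} applies.
\end{proof}

As in dimension one, truncating an expansion solves the inhomogeneous approximation problem.

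\begin{corollary}
Let $\Lambda_\alpha$ be generic, let $(q_n)$ be the best approximation denominators, and let $\eps>0$. If $x$ is an expansion \eqref{eq:ostrowski} of $y\in\T^d$, then the integer $m=\sum_{n<k}x_nq_n<q_k$ satisfies
\[
 \operatorname{dist}(m\alpha-y,\Z^d)=O\bigl(q_k^{-1/d+\eps}\bigr),
\]
uniformly in $y$ and $k$. The exponent $1/d$ cannot be increased.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:tail} with $\eta$ small, and use $q_k|\theta_k|^d\le c_0$. The last assertion holds because $q_k$ balls that cover $\T^d$ have total volume at least $1$.
\end{proof}

\section{Comments}

\begin{enumerate}
\item For $d\ge2$, the conclusion of Theorem~\ref{thm:best} fails for a residual set of $\alpha$. Fix a rational vector $p/q$ in lowest terms and a number $L$. Let $\alpha=p/q+\delta u$, where $|u|=1$ and the segment $[0,L]u$ contains no non-zero point of $\frac1q\Z^d$. For small $\delta>0$, we have $q=q_n$ for some $n$, with $|\theta_n|=q\delta$ and $q_{n+1}>L/\delta$. So $\beta_n|\theta_n|>L$ on an open set that accumulates at $p/q$. By Baire's theorem, \eqref{eq:sum} fails on a residual set. Theorem~\ref{thm:every} still applies to the minimal translations in this set.

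\item Theorem~\ref{thm:best} uses only the genericity of $\Lambda_\alpha$. It therefore also holds almost everywhere on the self-similar sets treated in \cite{SW}. For badly approximable $\alpha$, the ratios $\beta_n$ and the numbers $t_k\vol(R_k)$ are bounded, so almost every point has finitely many expansions. We do not know whether the best approximations of such a vector always form an Ostrowski scale.

\item The growth condition in Theorem~\ref{thm:every} matters, because bases tending to $1$ realize every word. Given an infinite word $w_0w_1\cdots$, assign distinct lengths in $(1/2,1]$ to the letters, with length $1$ for $w_0$. Let $U_n$ be the total length of $w_0\cdots w_n$, and put $\beta_n=U_{n+1}/U_n$. Since $U_{n+1}-U_n\le1$, the $B$-integers are exactly $0,U_0,U_1,\ldots$, and their gaps are coded by the given word. In particular, the question in \cite{CKMP} of which Sturmian words code $B$-integers has the answer ``all of them'', unless the base is restricted.

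\item The proof of Theorem~\ref{thm:every} is probabilistic and gives no rate for $\beta_n\to\beta$. It would be interesting to know which rates are possible for a given $\beta$, and when the tiles $\psi(C)$ are bounded remainder sets.
\end{enumerate}

\end{document}
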